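\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fa{\mathfrak a}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\z{\mathfrak z}
\newcommand\p{\mathfrak p}
\newcommand\ka{\widehat{\mathfrak k}}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\e{\epsilon}
\newcommand\vac{{\bf 1}}
\newcommand\Vt{\widetilde V}
\newcommand\cw{\mathrm h}
\newcommand\Omin{\mathbb O_{\min}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

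\begin{document}
\title[Finite decompositions at non-integrable levels]{The classification of finite decompositions of affine vertex algebras at non-integrable levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra and $k$ a non-critical level which is not a nonnegative integer. We determine all subalgebras, reductive in $\g$, over which the simple affine vertex algebra $V_k(\g)$ decomposes finitely. Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se did this for maximal conformal subalgebras of equal rank, leaving three cases open. We make no assumption on rank, maximality or conformality, and we compute the branching rules in the three open cases.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a simple complex Lie algebra, $V_k(\g)$ its simple affine vertex algebra at a non-critical level $k$, and $\fk$ a subalgebra which is reductive in $\g$. The center of $\fk$ acts semisimply on $V_k(\g)$, and each of its eigenspaces is a module over the affinization $\ka$.

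\begin{defi}\label{fd}
The triple $(\g,\fk,k)$ has \emph{finite decomposition} if each of these eigenspaces is a $\ka$-module of finite length.
\end{defi}

We address two problems.
\begin{enumerate}
\item List all triples with finite decomposition.
\item Find the branching rules for those maximal equal rank embeddings whose finiteness was undecided.
\end{enumerate}

At positive integer levels the first problem is classical. There finite decomposition is equivalent to conformality of the embedding, which for $\fk\ne\g$ forces $k=1$; see \cite{AGO}, \cite{SW}, \cite{KW1}. At other levels a conformal embedding may well have infinite decomposition. Adamovi\'c and Per\v se \cite{AP} gave a criterion for conformality and proved finiteness for several simple subalgebras. In \cite{AKMPP1}, Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se classified the conformal levels of maximal equal rank subalgebras, and they decided finiteness except for
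\begin{equation}\label{open}
gl(3)\subset sl(4),\ \ k=-2;\qquad so(n-2)\times so(2)\subset so(n),\ \ k=2-\tfrac n2,\ \ n\ge7.
\end{equation}
With even and odd $n$ counted separately, these are the three cases of \cite[Remark 5.1]{AKMPP1}. The same authors later extended the classification of \emph{conformal} embeddings to maximal subalgebras of any rank \cite{AKMPP3} and to non-maximal subalgebras of equal rank \cite{AKMPP4}. Those papers study decompositions in examples. In \cite[\S4]{AKMPP4} the branching rules at level $-2$ along the chain $sl(3)\subset sl(4)\subset so(8)$ are posed as an open problem. We know of no later work settling \eqref{open}.

Our main result solves problem (1).

\begin{theorem}\label{main}
Let $k\notin\Z_{\ge0}$, $k\neq-h^\vee$, and let $\fk\ne\g$ be reductive in $\g$. Then $(\g,\fk,k)$ has finite decomposition if and only if, up to an automorphism of $\g$, it occurs in Table 2 (Section \ref{SS}) or in Table 3 (Section \ref{RED}). In that case the embedding is conformal, $\fk$ generates a simple vertex subalgebra, and $V_k(\g)$ is completely reducible over $\ka$.
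\end{theorem}

Problem (2) is solved in Theorem \ref{three}. The orthogonal family in \eqref{open} has finite decomposition exactly when $n\ne8$, and its charge zero part then has two irreducible summands. The embeddings in $V_{-2}(sl(4))$ and $V_{-2}(so(8))$ have infinite, multiplicity free decompositions. This gives both steps of the chain from \cite{AKMPP4}.

In Section \ref{NEC} we replace finite decomposition by a weaker condition which passes to larger subalgebras. We show that it forces conformality and that, for semisimple $\fk$, it forces $\fk^\perp$ to miss the minimal nilpotent orbit. The pairs with the latter property are the shared orbit pairs of Brylinski and Kostant \cite{BK}, whose classification was completed by Panyushev \cite{Pa}. This settles the semisimple case in Section \ref{SS}. Associated varieties were used earlier to study finite extensions of vertex algebras in \cite{AEM}.

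Section \ref{THREE} treats the embeddings \eqref{open}. In the orthogonal family with $n\neq8$ we combine the fusion rules method of \cite{AP}, \cite{AKMPP1} with an extra singular vector of conformal weight $2$, much as \cite{AP} does for $G_2\subset so(8)$. For the two embeddings at level $-2$ we use that this level is collapsing, an idea taken from \cite{AKMPP5}. The collapse determines the weight multiplicities of $V_k(\g)$ far along the root $-\alpha_0$, and we recover the branching rules from them by an identity of Kronecker. Decompositions of $V_{-2}(so(8))$ into Weyl modules for $\widehat{sl(3)}$ are suggested by the physics in \cite{Ga}, \cite{CG}. Section \ref{RED} deals with subalgebras having a center and completes the proof of Theorem \ref{main}.

\section{Setup and preliminary results}
\subsection{Notation}
Let $\h$, $\Delta$, $\theta$, $\rho$, $h^\vee$ be a Cartan subalgebra, the root system, the highest root, the Weyl vector and the dual Coxeter number of $\g$. The invariant form is normalized by $(\theta,\theta)=2$. Throughout, $k\notin\Z_{\ge0}$, $k\ne-h^\vee$, and $V=V_k(\g)=\bigoplus_{n\ge0}V_n$ is graded by the Sugawara vector $\omega_\g$, whose modes we call $L_n$. We identify $\g$ with $V_1$. If $X$ is a long root vector, then $sl(2)$-theory gives
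\begin{equation}\label{nonzero}
(X_{(-1)})^j\vac\ne0\quad\text{for all }j\ge0 .
\end{equation}

For $\fk$ reductive in $\g$, let $\z$ be its center, $\ft$ a Cartan subalgebra, $Q(\fk)\subset\ft^*$ its root lattice, and $\p=\fk^\perp$. We write $\Vt(\fk)$ for the vertex subalgebra of $V$ generated by $\fk$, and $V^{(\zeta)}$ for the eigenspace of $\z$ of weight $\zeta$. In tables, $Z$ is a one-dimensional center. The algebra $\ka$ contains the scaling element, so its submodules in $V$ are graded. A vector is \emph{primary} if it is killed by $t\fk[t]$, and \emph{singular} if it is also a highest weight vector for $\fk$. We write $L_\fk(\mu)$ for the irreducible $\ka$-module with highest weight $\mu\in\ft^*$, at the level induced by $k$.

Write $\fk=\fk_0\oplus\fk_1\oplus\dots\oplus\fk_s$, with $\fk_0=\z$ and the other summands simple. Let $k_j$ be the level of $\fk_j$, which is a positive multiple of $k$, and set $h_0^\vee=0$. We call the embedding \emph{conformal} if the form is nondegenerate on $\fk$, all $k_j+h_j^\vee$ are nonzero, and the Sugawara vector $\omega_\fk$ equals $\omega_\g$. In that case a singular vector of weight $\mu=\sum\mu^j$, in any subquotient of $V$, has conformal weight
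\begin{equation}\label{cw}
\cw(\mu)=\sum_{j=0}^s\frac{(\mu^j,\mu^j+2\rho_j)_j}{2(k_j+h_j^\vee)} .
\end{equation}
Here $(\cdot,\cdot)_j$ is the normalized form of $\fk_j$ for $j>0$, and the restriction of $(\cdot,\cdot)$ for $j=0$.

\subsection{Known results on conformal embeddings}
When $\omega_\fk$ is defined, the embedding is conformal if and only if $\cw(\mu)=1$ for every highest weight $\mu$ of $\p$ \cite{AP}. We shall use the following two theorems.

\begin{theorem}[\cite{AP}; {\cite[\S\S3, 4, 6]{AKMPP1}}]\label{knownss}\
\begin{enumerate}
\item Let $(\g,\fk,k)$ be one of
\begin{gather*}
(sl(2n),sp(2n),-1),\ n\ge2;\qquad (so(n),so(n-1),2-\tfrac n2),\ n\ge7;\\
(sp(2n),sp(2p)\times sp(2n-2p),-\tfrac12);\quad (F_4,B_4,-\tfrac52);\quad (E_6,F_4,-3);\quad (G_2,A_2,-\tfrac53).
\end{gather*}
Then $\fk=\g^\sigma$ for an automorphism $\sigma$, of order $3$ in the last case and of order $2$ otherwise. The embedding is conformal, $\Vt(\fk)=V^\sigma$, and the eigenspaces of $\sigma$ in $V$ are irreducible over $\ka$.
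\item The embeddings of $G_2$ in $so(7)$ and $so(8)$ are conformal at level $-2$, and $V$ is then a finite direct sum of irreducible $\widehat{G_2}$-modules.
\item The only other possible conformal level of $sp(2p)\times sp(2n-2p)\subset sp(2n)$ is $-1-n/2$. At this level $V$ contains a nonzero singular vector of weight $j(\e_1+\e_{p+1})$ for every $j\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S3 and Theorems 5.1--5.3]{AKMPP1}}]\label{knownhs}
Let $\fk$ be the Levi subalgebra obtained by deleting a simple root which has coefficient $1$ in $\theta$. The embedding is conformal exactly in the cases of Table 1, up to automorphisms of $\g$. Under the condition in column A, we have $V^{(0)}=\Vt(\fk)$ and this vertex algebra is simple. Under the condition in column B, the space $V^{(0)}$ contains infinitely many linearly independent singular vectors.
\end{theorem}

\begin{center}
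\begin{tabular}{l|l|c|c|c}
$\g$&$\fk$&$k$&A&B\\\hline
$sl(n)$&$sl(p)\times sl(n-p)\times Z$, $2\le p\le n/2$&$-1$&$p\ge3$&$p=2$\\
$sl(n)$&$sl(p)\times sl(n-p)\times Z$, $2\le p<n/2$&$-n/2$&&always\\
$sl(n)$, $n\ge3$&$sl(n-1)\times Z$&$-n/2$&$n\ge5$&$n=3$\\
$so(n)$, $n\ge7$&$so(n-2)\times Z$&$2-n/2$&&\\
$so(2n)$, $n\ge5$&$sl(n)\times Z$&$-2$&always&\\
$sp(2n)$, $n\ge2$&$sl(n)\times Z$&$-1/2$&$n\ge3$&$n=2$\\
$E_6$&$D_5\times Z$&$-3$&always&\\
$E_7$&$E_6\times Z$&$-4$&always&
\end{tabular}

\smallskip Table 1
\end{center}
The entries covered by neither column are those of \eqref{open}. Note that triality carries $gl(4)\subset so(8)$ to $so(6)\times Z$.

\subsection{Fusion rules and complete reducibility}
For subspaces $A,B\subset V$, let $A\cdot B$ be the span of all $a_{(j)}b$ with $a\in A$, $b\in B$, $j\in\Z$. This product is associative (cf.\ \cite[\S4.5]{LL}). By skew-symmetry it is commutative on $L_{-1}$-stable subspaces. The first lemma is the fusion rules argument of \cite{AP}, in the form we need.

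\begin{lemma}\label{fusion}
Assume that the embedding is conformal. Let $E,E'\subset V$ be homogeneous $\fk$-submodules of primary vectors, let $A,A'$ be the $\ka$-modules they generate, and let $N\subset V$ be a $\ka$-submodule. If $A\cdot A'\not\subset N$, then there are $j\in\Z$ and an irreducible submodule of $E\otimes E'$, of highest weight $\nu$ say, whose image under $a\otimes b\mapsto a_{(j)}b$ is not contained in $N$ and has conformal weight $\cw(\nu)$. In particular $\cw(\nu)\in\Z_{\ge0}$.
\end{lemma}
\begin{proof}
By the Borcherds identity, $E\cdot E'$ generates the $\ka$-module $A\cdot A'$. So there is a largest $j$ with $E_{(j)}E'\not\subset N$. For $x\in\fk$, $a\in E$, $b\in E'$ and $i>0$ we have $x_{(i)}a_{(j)}b=(x_{(0)}a)_{(i+j)}b\in N$. Thus $E_{(j)}E'$ consists of primary vectors modulo $N$, and \eqref{cw} applies.
\end{proof}

The second lemma is essentially contained in \cite{DM}.

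\begin{lemma}\label{tower}
Suppose that there are vertex subalgebras $\Vt(\fk)=W_0\subset\dots\subset W_s=V^{(0)}$, all containing $\omega_\g$, such that each $W_{i-1}$ is the fixed point algebra of an involution of $W_i$. Then every $V^{(\zeta)}$ is a direct sum of at most $2^s$ irreducible $\ka$-modules.
\end{lemma}
\begin{proof}
If $v$ lies in a module over a vertex algebra $W$, then $W\cdot v$ is a submodule \cite[\S4.5]{LL}. As $V$ is simple, $V\cdot v=V$ for $0\neq v\in V^{(\zeta)}$, whence $V^{(0)}\cdot v=V^{(\zeta)}$. So $V^{(\zeta)}$ is irreducible over $V^{(0)}$. It remains to restrict an irreducible $W$-module $M$ to $W^\sigma$, where $\sigma$ is an involution. Let $M'$ be the twist of $M$ by $\sigma$.

If $M\cong M'$, normalize the isomorphism to have square $1$, and let $M^\pm$ be its eigenspaces. For $0\neq v\in M^\pm$, the equality $W\cdot v=M$ gives $W^\sigma\cdot v=M^\pm$. If $M\not\cong M'$, then $W\cdot(v,v)=M\oplus M'$ for every $v\ne0$. Adding the two components gives $W^\sigma\cdot v=M$.
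\end{proof}

The space $V$ carries a nondegenerate symmetric bilinear form for which the $V_n$ are mutually orthogonal and $x_{(j)}$ has adjoint $-x_{(-j)}$ for $x\in\g$.

\begin{lemma}\label{cr}
If every highest weight $\ka$-submodule of $V$ is irreducible, then $V$ is completely reducible over $\ka$.
\end{lemma}
\begin{proof}
Let $N\neq0$ be a submodule on which the form is nondegenerate. Its lowest component $N_d$ generates a sum $N'$ of irreducible modules, and every nonzero submodule of $N'$ meets $N_d$. So the form is nondegenerate on $N'$. The orthogonal complement of $N'$ in $N$ is nondegenerate and starts in degree greater than $d$. Now iterate, beginning with $N=V$.
\end{proof}

\section{Necessary conditions for finite decomposition}\label{NEC}
Consider the following condition on $(\g,\fk,k)$.
\begin{itemize}
\item[(F)] The singular vectors of $V$ with weight in $Q(\fk)$ span a finite-dimensional space.
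\end{itemize}
These vectors lie in $V^{(0)}$, so finite decomposition implies (F). If $\fk$ is a Levi subalgebra, all weights of $V^{(0)}$ lie in $Q(\fk)$. We shall prove that (F) already forces the triple to occur in Table 2 or Table 3.

For a $\ka$-module $M$, put $\Gamma(M,\fk)=M/t^{-1}\fk[t^{-1}]M$. The bilinear form identifies the primary vectors of $V$ with the graded dual of $\Gamma(V,\fk)$. An irreducible finite-dimensional $\fk$-module has the weight zero if and only if its highest weight lies in $Q(\fk)$. Hence
\begin{equation}\label{F}
\text{(F)}\iff\dim\Gamma(V,\fk)^{\ft}<\infty .
\end{equation}

\begin{theorem}\label{conf}
If {\rm(F)} holds, then the embedding is conformal, and $\z$ is the whole center of the centralizer $\fl$ of $\z$ in $\g$.
\end{theorem}
\begin{proof}
Let $W$ be the sum of the $\ft$-weight spaces of $V$ with weight in $Q(\fk)$. It is a vertex subalgebra containing $\fk$ and $\omega_\g$. By (F), the space $\Gamma(W,\fk)$ is finite-dimensional, so $W$ is a finitely generated $\ka$-module.

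We claim that the commutant of $\Vt(\fk)$ in $V$ is $\C\vac$. Let $s$ belong to it. Then $s\in W$, and the modes $s_{(j)}$ commute with those of $\fk$. For large $j$ they kill the generators of $W$, hence all of $W$. Since $[L_{-1},s_{(j)}]=-js_{(j-1)}$, we get $s_{(j)}W=0$ for all $j\ge0$. In particular $s_{(j)}\omega_\g=0$ for $j\ge0$. Skew-symmetry gives $L_0s=0$, which proves the claim.

An element of the center of $\fl$ which is orthogonal to $\z$ centralizes $\fk$ and is orthogonal to $\fk$. It therefore lies in the commutant and is zero. Hence the form is nondegenerate on $\z$, and so on $\fk$, and $\z$ is the center of $\fl$.

Suppose that a simple ideal $\fk_j$ has critical level, and let $\{x_i\}$, $\{x^i\}$ be dual bases of it. Then $S=\sum_i(x_i)_{(-1)}x^i$ lies in the commutant and has conformal weight $2$. But $L_2S=k_j\dim\fk_j\,\vac\neq0$, a contradiction. So $\omega_\fk$ is defined. Finally, $\omega_\g-\omega_\fk$ lies in the commutant and has conformal weight $2$, so it vanishes.
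\end{proof}

\begin{prop}\label{descent}
Let $\fk\subset\fm$ be reductive in $\g$, and assume that $(\g,\fk,k)$ satisfies {\rm(F)}.
\begin{enumerate}
\item The triple $(\g,\fm,k)$ satisfies {\rm(F)}.
\item Assume also that $V$ is completely reducible over $\widehat\fm$. Let $\fm_j$ be a simple ideal of $\fm$, of level $\ell_j$, and let $\fk^j$ be the projection of $\fk$ to $\fm_j$. Then $(\fm_j,\fk^j,\ell_j)$ satisfies {\rm(F)}.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a Cartan subalgebra of $\fm$ containing $\ft$. As $\Gamma(V,\fm)$ is a quotient of $\Gamma(V,\fk)$, part (1) follows from \eqref{F}.

For (2), let $\fk'$ be the sum of the center of $\fm$ and all the $\fk^j$. It is reductive in $\g$ and contains $\fk$, so it satisfies (F). By hypothesis $\Vt(\fm)$ is an irreducible direct summand of $V$. Hence it is the tensor product of a Heisenberg vertex algebra and the algebras $V_{\ell_j}(\fm_j)$. Therefore $\bigotimes_j\Gamma(V_{\ell_j}(\fm_j),\fk^j)$ is a summand of $\Gamma(V,\fk')$. Each factor contains the class of the vacuum, so each factor has a finite-dimensional zero weight space.
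\end{proof}

Whenever we apply part (2), $k$ will be negative. The $\ell_j$ are then negative, and they are non-critical by Theorem \ref{conf}, so our standing assumptions hold for $\fm_j$.

Let $\Omin$ be the minimal nonzero nilpotent orbit of $\g$.

\begin{prop}\label{orbit}
If $\fk$ is semisimple and {\rm(F)} holds, then $\Omin\cap\p=\emptyset$.
\end{prop}
\begin{proof}
Zhu's $C_2$-algebra $R=V/t^{-2}\g[t^{-1}]V$ is the quotient of $S(\g)$ by a graded $\g$-stable ideal. Let $X\subset\g^*\cong\g$ be the zero set of this ideal. A vector of weight $j\theta$ in $t^{-2}\g[t^{-1}]V$ has conformal weight greater than $j$. By \eqref{nonzero}, $R$ is therefore infinite-dimensional, and $X\neq\{0\}$. The only closed adjoint orbit in $\mathbb P(\g)$ is $\mathbb P(\Omin)$, so $X\supset\Omin$.

The algebra $R/\fk R$ has zero set $X\cap\p$, and it is a quotient of $\Gamma(V,\fk)$. The center of the simply connected group of $\fk$ is a finite group acting on it. The invariants are the part with weights in $Q(\fk)$, which is finite-dimensional by (F). A finitely generated commutative algebra is finite over the invariants of a finite group, so $\dim R/\fk R<\infty$. Thus the cone $X\cap\p$ is $\{0\}$.
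\end{proof}

\section{Finite decomposition for semisimple subalgebras}\label{SS}

\begin{theorem}\label{mainss}
Let $\fk\neq\g$ be semisimple. If {\rm(F)} holds, then $(\g,\fk,k)$ occurs in Table 2. For every triple in Table 2, $V$ is a finite direct sum of irreducible $\ka$-modules.
\end{theorem}

\begin{center}
\begin{tabular}{l|l|c}
$\g$&$\fk$&$k$\\\hline
$sl(2n)$, $n\ge2$&$sp(2n)$&$-1$\\
$so(n)$, $n\ge7$&$so(n-1)$&$2-n/2$\\
$sp(2n)$&$sp(2n_1)\times\dots\times sp(2n_s)$, $s\ge2$, $\sum n_i=n$&$-1/2$\\
$so(7)$; $so(8)$&$G_2$&$-2$\\
$G_2$&$A_2$&$-5/3$\\
$F_4$&$B_4$; $D_4$&$-5/2$\\
$E_6$&$F_4$&$-3$
\end{tabular}

\smallskip Table 2
\end{center}

The proof relies on the following classification. For simple $\fk$ it goes back to \cite{BK}, where the last pair is missing; see also \cite{FJLS}.

\begin{theorem}[{\cite[Table 1 and \S5]{Pa}}]\label{pan}
A proper semisimple subalgebra $\fk$ satisfies $\Omin\cap\p=\emptyset$ if and only if, up to automorphisms of $\g$, the pair $(\g,\fk)$ occurs in Table 2 or is $(so(9),so(7))$, with $so(7)\subset so(8)\subset so(9)$ given by the spin representation.
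\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainss}]
We start with the second assertion. Theorem \ref{knownss} covers all of Table 2 except $D_4\subset F_4$ and the symplectic products with $s\ge3$. In the first case use the chain $D_4\subset B_4\subset F_4$, and in the second split off one factor at a time. By Theorem \ref{knownss}(1), each step passes to the fixed points of an involution. So Lemma \ref{tower} applies.

Now assume (F). By Proposition \ref{orbit}, the pair $(\g,\fk)$ is listed in Theorem \ref{pan}, and by Theorem \ref{conf} the embedding is conformal. If $\fk$ is simple, the equations $\cw(\mu)=1$ for the highest weights $\mu$ of $\p$ have at most one solution $k$. For the pairs in Table 2 it is the level shown. For $(so(9),so(7))$ there is none, since $\p$ is the sum of the vector and spin modules, on which $(\mu,\mu+2\rho_1)_1$ equals $6$ and $21/4$.

If $\fk$ is a symplectic product, then $\fm=sp(2n_1)\times sp(2n-2n_1)$ satisfies (F) by Proposition \ref{descent}. Hence $k=-1/2$ or $k=-1-n/2$. Theorem \ref{knownss}(3) excludes the second value, because $j(\e_1+\e_{n_1+1})\in Q(\fm)$ for even $j$.
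\end{proof}

\section{Explicit decompositions for the remaining maximal embeddings}\label{THREE}
In the cases \eqref{open} we have $\z=\C\varpi$, where $\varpi$ has eigenvalues $\pm1$ on $\p$. We call the eigenvalue of $\varpi_{(0)}$ the charge, and write $\pi_r$ for the Fock module of charge $r$. For $sl(4)$ we take $\varpi=\frac14\mathrm{diag}(1,1,1,-3)$.

\begin{theorem}\label{three}
The following decompositions of $\ka$-modules hold.
\begin{enumerate}
\item If $n=7$ or $n\ge9$, then
$$V_{2-n/2}(so(n))=\bigl(L_{so(n-2)}(\e_1+\e_2)\otimes\pi_0\bigr)\oplus\bigoplus_{r\in\Z}L_{so(n-2)}(|r|\e_1)\otimes\pi_r .$$
Moreover, $\Vt(\fk)$ is the fixed point algebra of an involution of $V^{(0)}$.
\item $\displaystyle V_{-2}(sl(4))=\bigoplus_{a,b\ge0}L_{sl(3)}(a\omega_1+b\omega_2)\otimes\pi_{a-b}$.
\item $\displaystyle V_{-2}(so(8))=\bigoplus_{a,b\ge0}L_{so(6)}((a+b)\e_1)\otimes\pi_{a-b}$.
\end{enumerate}
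Thus the decomposition is finite in case {\rm(1)}. In cases {\rm(2)} and {\rm(3)}, every $V^{(r)}$ has infinite length and {\rm(F)} fails.
\end{theorem}

\subsection{Proof of Theorem \ref{three} (1)}
Put $m=n-2$, so that $k=1-m/2$ and $m-2$ does not divide $4$. Write $\C^n=U\oplus\C e_+\oplus\C e_-$, where the $e_\pm$ are isotropic, orthogonal to $U$, and satisfy $\langle e_+,e_-\rangle=1$. Identify $so(n)$ with $\bigwedge^2\C^n$ by $(a\wedge b)c=\langle b,c\rangle a-\langle a,c\rangle b$. Then $\varpi=e_+\wedge e_-$, and $\p$ is spanned by the vectors $\psi^\pm(u)=u\wedge e_\pm$, $u\in U$, of charge $\pm1$. Vectors of the same charge commute, and
$$[\psi^+(u),\psi^-(v)]=-\langle u,v\rangle\varpi-u\wedge v,\qquad(\psi^+(u),\psi^-(v))=-\langle u,v\rangle,\qquad(\varpi,\varpi)=1 .$$
Let $\sigma$ be the automorphism of $V$ induced by exchanging $e_+$ and $e_-$. For $u,v\in U$ set
\begin{align*}
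P(u,v)&=\psi^+(u)_{(-1)}\psi^-(v)-\psi^+(v)_{(-1)}\psi^-(u),\\
w(u,v)&=P(u,v)+(u\wedge v)_{(-2)}\vac+\tfrac2k\,\varpi_{(-1)}(u\wedge v).
\end{align*}

\begin{lemma}\label{w}
The vectors $w(u,v)$ are primary, satisfy $\sigma w(u,v)=-w(u,v)$, and span a $\fk$-module isomorphic to $\bigwedge^2U$.
\end{lemma}
\begin{proof}
Write $P=P(u,v)$ and $w=w(u,v)$. The commutation relations give $\sigma P=-P-2(u\wedge v)_{(-2)}\vac$ and $\varpi_{(1)}P=-2\,u\wedge v$. Hence $\sigma w=-w$ and $\varpi_{(1)}w=0$. Also $\varpi_{(2)}w=0$, since $\bigwedge^2U$ has no trivial quotient.

Let $x\in so(U)$. The vector $x_{(2)}w$ is a $\sigma$-odd multiple of $\vac$, so it is zero. The vector $x_{(1)}w$ is $\sigma$-odd, of charge $0$ and conformal weight $1$, so it is a multiple of $\varpi$. It is killed by $\varpi_{(1)}$, so it is zero too. Thus $w$ is primary.

For $a\in U$, the operator $\psi^+(a)_{(1)}$ sends the three terms of $w$ to $-k$, $-1$ and $2/k$ times $\psi^+((u\wedge v)a)$. Therefore
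$$\psi^+(a)_{(1)}w=-\frac{(k-1)(k+2)}{k}\,\psi^+((u\wedge v)a).$$
The scalar is nonzero because $n\ne8$, and the last assertion follows.
\end{proof}

For a partition $\lambda$, let $[\lambda]$ be the corresponding irreducible $O(m)$-module. On all $so(m)$-constituents of $[\lambda]$, taken with charge $r$, formula \eqref{cw} gives
$$\cw([\lambda],r)=\frac{\sum_i\lambda_i(\lambda_i+m-2i)-r^2}{m-2}.$$
The space $V^{(r)}$ has no vectors of conformal weight less than $|r|$. Its component $E_r$ of conformal weight $|r|$ is therefore primary. It is a quotient of $S^{|r|}U=\bigoplus_j[\,|r|-2j\,]$, and it is nonzero by \eqref{nonzero}. Since $\cw([\,|r|-2j\,],r)=|r|$ only for $j=0$, we get $E_r\cong[\,|r|\,]$. Let $M_r$ be the $\ka$-module generated by $E_r$, so that $M_0=\Vt(\fk)$. Let $B$ be the $\ka$-module generated by the $w(u,v)$. We claim that
\begin{equation}\label{fus}
M_1\cdot M_{-1}\subset M_0+B,\qquad B\cdot M_{\pm1}\subset M_{\pm1},\qquad M_{\pm1}\cdot M_{\pm r}\subset M_{\pm(r+1)}\quad(r\ge1).
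\end{equation}
Each inclusion follows from Lemma \ref{fusion}.
\begin{itemize}
\item We have $[1]\otimes[1]=[2]\oplus[1,1]\oplus[0]$. In charge $0$ the values of $\cw$ are $2+\frac4{m-2}$, $2$, $0$. The first is not an integer. The image of $[1,1]$ in conformal weight $2$ is spanned by the $P(u,v)$, which lie in $M_0+B$. Finally $V_0\subset M_0$.
\item We have $[1,1]\otimes[1]=[2,1]\oplus[1,1,1]\oplus[1]$. In charge $\pm1$ the values of $\cw$ are $3+\frac2{m-2}$, $3-\frac4{m-2}$, $1$. Only the last is an integer, and $V_1\cap V^{(\pm1)}=E_{\pm1}$.
\item We have $[1]\otimes[r]=[r+1]\oplus[r,1]\oplus[r-1]$. In charge $\pm(r+1)$ all values of $\cw$ are at most $r+1$. Vectors of this charge and of such conformal weight lie in $E_{\pm(r+1)}$.
\end{itemize}

Since $\g$ generates $V$, the space $V^{(r)}$ is the sum of the products $(M_1)^a\cdot(M_{-1})^b$ with $a-b=r$, the empty product being $M_0$. By \eqref{fus}, $(M_1\cdot M_{-1})\cdot M_{\pm1}\subset M_{\pm1}$. Cancelling pairs of factors and using \eqref{fus} again, we obtain
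$$V^{(0)}=M_0+B,\qquad V^{(r)}=M_r\quad(r\ne0).$$

As a vertex algebra $V^{(0)}=C\otimes\pi_0$, where $C$ is the commutant of $\varpi$. The involution $\tau=\sigma_{|C}\otimes\mathrm{id}$ fixes $\fk$ pointwise. By Lemma \ref{w}, $w(u,v)\in C$ and $\tau$ acts on $B$ by $-1$. Thus $V^{(0)}=M_0\oplus B$, and $M_0$ is the fixed point algebra of $\tau$. By Lemma \ref{tower}, each $V^{(r)}$ is a direct sum of at most two irreducible modules. Hence $M_0$ and $B$ are irreducible. For $r\neq0$ the module $M_r$ is a highest weight module, so it is indecomposable and therefore irreducible. \qed

\subsection{Weyl modules at level $1-h^\vee$}
We need the next result for $sl(2)$ and $sl(3)$. For the vacuum module it is a case of \cite{GK}. Lacking a reference for the general statement, we prove it by Jantzen's method \cite{J}. Put $q=e^{-\delta}$ and $(x)_\infty=\prod_{j\ge0}(1-xq^j)$. For a simple Lie algebra of rank $l$, the affine denominator is
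$$\widehat R=(q)_\infty^l\prod_{\alpha>0}(e^{-\alpha})_\infty(qe^\alpha)_\infty .$$

\begin{prop}\label{weyl}
Let $\fa$ be simple and simply laced. At level $1-h^\vee$, the $\widehat\fa$-module induced from any irreducible finite-dimensional $\fa$-module is irreducible.
\end{prop}
\begin{proof}
In this proof all root data refer to $\fa$, and the level is $\kappa-h^\vee$ with $\kappa$ a variable. Let $\{u_i\}$ be a basis of weight vectors of the degree $n$ component $N_n$ of $U(t^{-1}\fa[t^{-1}])$, and let $*$ be the Chevalley anti-involution. There are elements $S_{ij}\in U(\fa)[\kappa]$ with $u_i^*u_jv=S_{ij}v$ for all primary vectors $v$. For $E$ in the category $\mathcal O$ of $\fa$, let $D_{n,\nu}(E)\in\C[\kappa]$ be the determinant of the operator
$$u_j\otimes v\mapsto\sum_iu_i\otimes S_{ij}v$$
on the $\nu$-weight space of $N_n\otimes E$. It is multiplicative in short exact sequences. A contravariant form on $E$ extends to the induced module, and on this weight space the determinant of the extension is $D_{n,\nu}(E)$ times a product of determinants of the form on weight spaces of $E$. So we must show that $D_{n,\nu}(E)$ does not vanish at $\kappa=1$ when $E$ is irreducible and finite-dimensional.

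First let $E$ be the Verma module of highest weight $\mu$. Divide the Kac--Kazhdan determinant formula \cite{KK} for $\widehat\fa$ by the determinants coming from $E$. Up to a nonzero constant and a power of $\kappa$, we get
$$D_{n,\nu}(E)=\prod_{\alpha\in\Delta}\ \prod_{j,r\ge1}\bigl((\mu+\rho,\alpha)+j\kappa-r\bigr)^{\mathcal P(n\delta+\mu-\nu-r(\alpha+j\delta))},$$
where $\widehat R^{-1}=\sum_\eta\mathcal P(\eta)e^{-\eta}$. For fixed $\mu-\nu$ both sides are polynomial in $\mu$, so this holds for every $\mu$. The right hand side is a nonzero polynomial in $\kappa$. Hence the order of vanishing $o_{n,\nu}(E)$ at $\kappa=1$ is a finite additive function on $\mathcal O$.

Now let $E$ be irreducible and finite-dimensional, of highest weight $\lambda$. The Weyl character formula gives
$$\sum_{n,\nu}o_{n,\nu}(E)q^ne^\nu=\widehat R^{-1}e^{-\rho}\sum_{(\alpha,j,r)}q^{jr}\sum_{w}\sgn(w)e^{w(\lambda+\rho-r\alpha)},$$
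where $w$ runs over the Weyl group of $\fa$, and $(\alpha,j,r)$ over the triples with $\alpha\in\Delta$, $j,r\ge1$ and $(\lambda+\rho,\alpha)=r-j$. The map $(\alpha,j,r)\mapsto(-\alpha,r,j)$ is an involution of this set without fixed points, and $s_\alpha(\lambda+\rho-r\alpha)=\lambda+\rho+j\alpha$. So the terms cancel in pairs.
\end{proof}

\subsection{Stable characters}
Let $M=\bigoplus M_{n,\mu}$ be graded by conformal weight and by $\h$, with character $\ch M=\sum\dim M_{n,\mu}\,q^ne^\mu$. Suppose that for all $n,\mu$ the sequence $\dim M_{n+j,\mu+j\theta}$ is constant for large $j$. The \emph{stable character} $\chi(M)$ is the generating series of these limits. It is a series in the monomials $q^ne^\mu$ taken modulo the relation
\begin{equation}\label{rel}
qe^\theta=1 .
\end{equation}
We denote the imposition of \eqref{rel} by a bar. Since $qe^\theta=e^{-\alpha_0}$, the bar is a ring homomorphism on
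$$\mathcal R=\Z[e^{-\alpha_0}][[e^{-\alpha_1},\dots,e^{-\alpha_l}]] .$$
If $(1-qe^\theta)\ch M$ is a monomial times an element of $\mathcal R$, then by telescoping $\chi(M)$ exists and equals $\overline{(1-qe^\theta)\ch M}$. Note that $\widehat R/(1-qe^\theta)$ is a unit of $\mathcal R$.

Let $H$ be quantum Hamiltonian reduction for the minimal nilpotent element of a simple Lie algebra $\fa$ of rank $l$, at a negative non-critical level $k$. We recall some facts from \cite{KRW}, \cite{KW3} and \cite[Main Theorem]{Ar}. The functor $H$ is exact on the category $\mathcal O$ and takes Verma modules to Verma modules. For $\lambda$ dominant integral, $H(L_\fa(\lambda))$ is nonzero and irreducible. Its highest weight vector has conformal weight $\frac{(\lambda,\lambda+2\rho)}{2(k+h^\vee)}-\frac{(\lambda,\theta)}2$, and its weight is the restriction of $\lambda$ to $\ker\theta$. In particular $H(V_k(\fa))$ is the simple minimal $W$-algebra $W_k(\fa,\theta)$. Finally,
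$$\ch H(L_\fa(\lambda))=\frac{\overline{\widehat R\,\ch L_\fa(\lambda)}}{(q)_\infty^l\prod_{\alpha>0,\,(\alpha,\theta)=0}(e^{-\alpha})_\infty(qe^\alpha)_\infty\prod_{(\alpha,\theta)=1}(e^{-\alpha})_\infty}.$$
All weights occurring in $\widehat R\,\ch L_\fa(\lambda)$ have the same Casimir eigenvalue, so at most two of them lie on any line parallel to $\alpha_0$. This series is thus a monomial times an element of $\mathcal R$. Dividing it by $\widehat R/(1-qe^\theta)$, we find
\begin{equation}\label{stable}
\chi(L_\fa(\lambda))=\frac{\ch H(L_\fa(\lambda))}{D_\fa},\qquad D_\fa=(q)_\infty^2\prod_{(\alpha,\theta)=1}(qe^\alpha)_\infty .
\end{equation}
We will apply this with the isomorphisms
\begin{equation}\label{collapse}
W_{-2}(sl(4),\theta)=V_{-1}(sl(2)),\qquad W_{-2}(so(8),\theta)=\C
\end{equation}
of \cite{AKMPP2} and \cite{AM1}. In the first, $sl(2)$ corresponds to the roots orthogonal to $\theta$, the remaining Heisenberg current is zero, and the conformal vector is the Sugawara vector.

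\begin{lemma}\label{unique}
Let $\fk$ be a conformally embedded Levi subalgebra, containing $\h$ and having $\theta$ as a root. Let $\Lambda$ be a set of $\fk$-dominant integral weights such that the monomials $q^{\cw(\mu)}e^\mu$, $\mu\in\Lambda$, lie in $\mathcal R$ and are distinct modulo \eqref{rel}. If $V=\bigoplus_{\mu\in\Lambda}m_\mu L_\fk(\mu)$, then $(m_\mu)$ is the only family of integers with $\chi(V)=\sum m_\mu\chi(L_\fk(\mu))$.
\end{lemma}
\begin{proof}
Modulo \eqref{rel}, every monomial of $\ch L_\fk(\mu)$ is a multiple of $q^{\cw(\mu)}e^\mu$ in $\Z[[e^{-\alpha_1},\dots,e^{-\alpha_l}]]$. A monomial has finitely many divisors, so only finitely many summands of $V$ contribute to each limit defining $\chi(V)$. This proves the equality. The coefficient of $q^{\cw(\mu)}e^\mu$ in $\chi(L_\fk(\mu))$ is $1$, because $k-(\mu,\theta)\notin\Z_{\ge0}$. Uniqueness follows by considering a term of least total degree in a linear relation.
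\end{proof}

We shall also use Kronecker's identity, which is the denominator identity of $\widehat{sl}(2|1)$ \cite{KW2}. In $\Z[[x,y,q/xy]]$ it reads
\begin{equation}\label{kron}
K(x,y):=\sum_{i,j\ge0}q^{ij}x^iy^j-\sum_{i,j\ge1}q^{ij}x^{-i}y^{-j}=\frac{(q)_\infty^2(xy)_\infty(q/xy)_\infty}{(x)_\infty(q/x)_\infty(y)_\infty(q/y)_\infty}.
\end{equation}

\subsection{Proof of Theorem \ref{three} (2)}
By Proposition \ref{weyl} and Lemma \ref{cr}, $V$ is a direct sum of modules $L_\fk(\mu)$, each of which is a Weyl module tensored with a Fock module. If $\mu$ has $sl(3)$-component $\lambda$ and charge $r$, then $\cw(\mu)=\frac12(\lambda,\lambda+2\rho_1)-\frac{r^2}3$.

Choose the positive roots of $sl(4)$ according to the order $\e_1>\e_2>\e_4>\e_3$. Then $\theta=\e_1-\e_3=\rho_1$ is also the highest root of $sl(3)$. For $j>0$,
$$\cw(\mu+j\theta)-\cw(\mu)-j=j\bigl((\lambda,\theta)+j+1\bigr)>0 .$$
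So Lemma \ref{unique} applies to the set $\Lambda$ of all $\fk$-dominant $\mu$ with $q^{\cw(\mu)}e^\mu\in\mathcal R$.

Put $u_i=e^{\e_i-\e_4}$, $x=u_3$ and $y=u_2^{-1}$. Modulo \eqref{rel} we have $u_1=x/q$, and the monomials $e^{-\alpha}$ for the three simple roots $\alpha$ are $q/xy$, $y$, $x$. Set $\Pi=(q)_\infty^5(xy)_\infty^2(q/xy)_\infty^2$. The character of a Weyl module gives
\begin{equation}\label{chiweyl}
\Pi\,\chi(L_\fk(\mu))=q^{\cw(\mu)}\sum_{w\in S_3}\sgn(w)e^{w(\mu+\theta)-\theta}.
\end{equation}
By Proposition \ref{weyl}, $V_{-1}(sl(2))$ is the universal affine vertex algebra. Hence \eqref{stable}, \eqref{collapse} and \eqref{kron} give
\begin{equation}\label{chisl4}
\chi(V)=\frac1{(q)_\infty(qy)_\infty(q/y)_\infty}\cdot\frac1{(q)_\infty^2(xy)_\infty(q/xy)_\infty(x)_\infty(q/x)_\infty}=\frac{(1-y)K(x,y)}{\Pi}.
\end{equation}

The highest weights in the statement are $\mu_{a,b}=a(\e_1-\e_4)-b(\e_3-\e_4)$, with $\cw(\mu_{a,b})=ab+a+b$; they belong to $\Lambda$. Put $i=a+1$ and $j=b+1$. The sum of \eqref{chiweyl} over all $\mu_{a,b}$ is $T_1+T_2+T_3$, where
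\begin{align*}
T_1&=\sum_{i,j\ge1}q^{ij}(u_1^iu_3^{-j}-u_3^iu_1^{-j})=\sum_{i,j\ge1}x^{i-j}\bigl(q^{i(j-1)}-q^{(i+1)j}\bigr)=1+\sum_{i\ge1}x^i+\sum_{j\ge1}(q/x)^j,\\
T_2&=\sum_{i,j\ge1}q^{ij}u_2^i(u_1^{-j}-u_3^{-j})=-(1-y)\sum_{i,j\ge1}q^{ij}x^{-j}y^{-i}-\sum_{j\ge1}(q/x)^j,\\
T_3&=\sum_{i,j\ge1}q^{ij}(u_3^i-u_1^i)u_2^{-j}=(1-y)\sum_{i\ge1,\,j\ge0}q^{ij}x^iy^j-\sum_{i\ge1}x^i .
\end{align*}
The first sum telescopes along $(i,j)\mapsto(i+1,j+1)$, and the other two are evaluated by shifting one index. Since $1=(1-y)\sum_{j\ge0}y^j$, the total is $(1-y)K(x,y)$. By \eqref{chisl4} and Lemma \ref{unique}, $V=\bigoplus_{a,b\ge0}L_\fk(\mu_{a,b})$. \qed

\subsection{Proof of Theorem \ref{three} (3)}
Take the standard positive roots of $so(8)$, so that $\theta=\e_1+\e_2$. Let $so(6)$ correspond to $\e_1,\e_2,\e_3$, and let the charge be the coefficient of $\e_4$. Put $\beta=\e_1-\e_2$. The classification and the irreducibility in the next lemma are known \cite{AM2}, \cite{AKMPP5}. We include the argument because it also identifies the reduction.

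\begin{lemma}\label{so6}
Let $M$ be a highest weight $V_{-2}(so(6))$-module on which $so(6)$ acts locally finitely. Then $M\cong L_{so(6)}(p\e_1)$ for some $p\in\Z_{\ge0}$, and $H(M)$ is the Weyl module of $\widehat{sl(2)}$ of level $-1$ with top component of dimension $p+1$.
\end{lemma}
\begin{proof}
By \eqref{collapse}, $H(M)$ is a highest weight $V_{-1}(sl(2))$-module on which $sl(2)$ acts locally finitely. By Proposition \ref{weyl} it is an irreducible Weyl module. As $H$ is exact and kills no irreducible subquotient of $M$, the module $M$ is irreducible. Let $\sum\lambda_i\e_i$ be its highest weight. The Heisenberg current acts by zero on $H(M)$, so $\lambda_3=0$. Computing the lowest conformal weight of $H(M)$ in two ways gives
$$\frac{\lambda_1(\lambda_1+4)+\lambda_2(\lambda_2+2)}4-\frac{\lambda_1+\lambda_2}2=\frac{(\lambda_1-\lambda_2)(\lambda_1-\lambda_2+2)}4 .$$
This says that $\lambda_2(\lambda_1+1)=0$, so $\lambda_2=0$.
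\end{proof}

The subalgebra $\Vt(\fk)$ of $V_{-2}(so(8))$ is simple; see \cite[\S4]{AKMPP4}, where this is deduced from \cite[Lemma 10.4]{AKMPP3}. By Lemmas \ref{so6} and \ref{cr}, $V$ is a direct sum of modules $L_\fk(p\e_1+r\e_4)$. These highest weights are pairwise incongruent modulo $\theta$, so Lemma \ref{unique} applies. Here $\cw(p\e_1+r\e_4)=(p^2+4p-r^2)/4$.

Put $x=qe^{\e_1+\e_4}$ and $y=qe^{\e_1-\e_4}$. Modulo \eqref{rel} we have $xy=qe^\beta$ and
$$D_{so(8)}=D_{so(6)}\,(x)_\infty(q/x)_\infty(y)_\infty(q/y)_\infty .$$
For $\mu_{a,b}=(a+b)\e_1+(a-b)\e_4$ we have $q^{\cw(\mu_{a,b})}e^{\mu_{a,b}}=q^{ab}x^ay^b$. Formula \eqref{stable} for $so(6)$ and Lemma \ref{so6} give
$$\chi(L_\fk(\mu_{a,b}))=\frac{q^{ab}x^ay^b\bigl(1-(q/xy)^{a+b+1}\bigr)}{(q)_\infty^2(xy)_\infty(q/xy)_\infty\,D_{so(6)}} .$$
The numerator equals $q^{ab}x^ay^b-q^{(a+1)(b+1)}x^{-b-1}y^{-a-1}$, so the numerators add up to $K(x,y)$. By \eqref{kron}, the sum of these stable characters is $1/D_{so(8)}$. By \eqref{stable} and \eqref{collapse}, this is $\chi(V)$. Lemma \ref{unique} completes the proof. \qed

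\begin{rem}
For maximal semisimple subalgebras of equal rank, infinite decomposition is equivalent to the existence of a singular vector of conformal weight $2$ \cite[Proposition 4.7]{AKMPP1}. When $\z\ne0$, the analogous statement for $V^{(0)}$ fails in both directions. In Theorem \ref{three}(1) such a vector exists and the decomposition is finite. In parts (2) and (3), the singular vectors of $V^{(0)}$ have conformal weights $a(a+2)$, $a\ge0$.
\end{rem}

\section{Finite decomposition for subalgebras with nonzero center}\label{RED}
For $p\ge3$, the symbol $\fa_p$ stands for $sl(p)$ or, if $p$ is even, for either $sl(p)$ or its subalgebra $sp(p)$. The choice is made independently in each factor.

\begin{theorem}\label{mainred}
Let $\z\ne0$. If {\rm(F)} holds, then $(\g,\fk,k)$ occurs in Table 3. For every triple in Table 3, each $V^{(\zeta)}$ is a finite direct sum of irreducible $\ka$-modules.
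\end{theorem}

\begin{center}
\begin{tabular}{l|l|c}
$\g$&$\fk$&$k$\\\hline
$sl(n)$&$\fa_{p_1}\times\dots\times\fa_{p_r}\times Z^{r-1}$,\quad $r\ge2$, $p_i\ge3$, $\sum p_i=n$&$-1$\\\hline
$sl(n)$, $n\ge5$&$sl(n-1)\times Z$&$-n/2$\\\hline
$so(n)$, $n\ge7$, $n\ne8$&$so(n-2)\times Z$&$2-n/2$\\\hline
$so(2n)$, $n\ge5$&$sl(n)\times Z$&$-2$\\\hline
$sp(2n)$&$\fa_{p_1}\times\dots\times\fa_{p_r}\times Z^r\times sp(2n_1)\times\dots\times sp(2n_s)$,&$-1/2$\\
&$r\ge1$, $s\ge0$, $p_i\ge3$, $\sum p_i+\sum n_j=n$&\\\hline
$F_4$&$B_3\times Z$&$-5/2$\\\hline
$E_6$&$D_5\times Z$;\quad $B_4\times Z$;\quad $D_4\times Z^2$&$-3$\\\hline
$E_7$&$E_6\times Z$&$-4$
\end{tabular}

\smallskip Table 3
\end{center}
In each row $\fk$ is embedded in the standard way in a Levi subalgebra $\fl$ with the same center. One obtains $\fl$ by replacing each $\fa_p$ by $sl(p)$, the product $\prod sp(2n_j)$ by $sp(2\sum n_j)$, and $B_4$ by $D_5$.

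The theorem is proved in the next four subsections.

\subsection{The triples in Table 3 decompose finitely}\label{suff}
We check the hypothesis of Lemma \ref{tower}, first for $\fk=\fl$. We have $V^{(0)}=\Vt(\fl)$ in the following cases.
\begin{itemize}
\item For $sl(n-1)\times Z$, $gl(n)\subset so(2n)$, $D_5\times Z$ and $E_6\times Z$, this is Theorem \ref{knownhs}.
\item For $sl(n)$ at level $-1$, split off one block at a time and use Theorem \ref{knownhs}.
\item For $sp(2n)$, the involution defining $sp(2p_1)\times sp(2n-2p_1)$ lies in $\exp(\mathrm{ad}\,\z)$. By Theorem \ref{knownss}(1), $V^{(0)}$ is therefore the part of $\z$-weight zero in $V_{-1/2}(sp(2p_1))\otimes V_{-1/2}(sp(2n-2p_1))$. Apply Theorem \ref{knownhs} to the first factor and induction to the second.
\end{itemize}
For $so(n-2)\times Z$, Theorem \ref{three}(1) provides a chain of length one. For $B_3\times Z\subset F_4$, the involution defining $B_4$ lies in $\exp(\mathrm{ad}\,\z)$, so $V^{(0)}=V_{-5/2}(so(9))^{(0)}$. For $D_4\times Z^2\subset D_5\times Z\subset E_6$, the algebra $V^{(0)}$ is the tensor product of $V_{-3}(so(10))^{(0)}$ and a Heisenberg vertex algebra. So these two cases follow from Theorem \ref{three}(1) with $n=9$ and $n=10$.

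If $\fk\neq\fl$, we extend the chain below $\Vt(\fl)$, which is a tensor product of simple affine vertex algebras. The algebra $\fk$ is reached from $\fl$ by steps of three kinds: $sl(p)\supset sp(p)$ at level $-1$, splitting a symplectic factor at level $-1/2$, and $so(10)\supset so(9)$ at level $-3$. Note that $sl(p)\subset sp(2p)$ has level $-1$ when $k=-1/2$. By Theorem \ref{knownss}(1), each step passes to the fixed points of an involution of one tensor factor.

\subsection{Maximal Levi subalgebras}\label{maxlevi}
Let $\fl$ be the Levi subalgebra obtained by deleting one simple root $\alpha$, and assume that it satisfies (F). We show that it occurs in Table 3. Let $c$ be the coefficient of $\alpha$ in $\theta$. If $c=1$, the assertion follows from Theorems \ref{conf}, \ref{knownhs} and \ref{three}.

Let $c\ge2$. The roots whose $\alpha$-coefficient is divisible by $c$ define a proper semisimple subalgebra $\fm\supset\fl$. Its Dynkin diagram is the extended diagram with $\alpha$ removed. By Proposition \ref{descent}(1) and Theorem \ref{mainss}, the triple $(\g,\fm,k)$ occurs in Table 2, and $V$ is completely reducible over $\widehat\fm$. The extended diagrams leave four possibilities, to which we apply Proposition \ref{descent}(2).
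\begin{itemize}
\item $gl(n)\subset so(2n)\subset so(2n+1)$, with $n\ge3$ and $k=\frac32-n$. Then $gl(n)\subset so(2n)$ must be conformal, so $k=-2$ by Table 1. This is impossible.
\item $gl(2)\subset sl(3)\subset G_2$, with $k=-\frac53$. This is impossible, since Table 1 requires $k=-\frac32$.
\item $gl(p)\times sp(2n-2p)\subset sp(2p)\times sp(2n-2p)\subset sp(2n)$, with $k=-\frac12$. Then $(sp(2p),gl(p),-\frac12)$ satisfies (F), so $p\ge3$ by the case $c=1$.
\item $B_3\times Z\subset B_4\subset F_4$, with $k=-\frac52$.
\end{itemize}
The surviving triples all occur in Table 3.

\subsection{Arbitrary Levi subalgebras}\label{levi}
Let $\fl$ be a proper Levi subalgebra satisfying (F). By Proposition \ref{descent}(1) and \S\ref{maxlevi}, every maximal Levi subalgebra containing $\fl$ occurs in Table 3 at the level $k$. This rules out $G_2$, $E_8$ and $so(8)$. We go through the other types.

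For $sl(n)$, every splitting of the blocks of $\fl$ into two groups gives such a maximal Levi subalgebra. If $k=-1$, all blocks therefore have size at least $3$. Otherwise $k=-n/2$ and $n\ge5$. If there were three or more blocks, each would have size $1$, and two of them together would give the excluded splitting $(2,n-2)$. So $\fl$ is maximal.

For $sp(2n)$, a factor $gl(p)$ of $\fl$ gives $\fl\subset gl(p)\times sp(2n-2p)$. Hence $k=-1/2$ and $p\ge3$.

In the remaining types, let $S$ be the set of deleted simple roots, in Bourbaki's numbering. For $so(n)$ with $n\ge7$ and $n\ne8$, the levels $2-n/2$ and $-2$ are different. At the first, $S=\{\alpha_1\}$. At the second, $n=2l$ and $S\subset\{\alpha_{l-1},\alpha_l\}$. If both roots were deleted, then $\fl=gl(l-1)\times gl(1)$ would lie in $so(n-2)\times so(2)$, which is excluded at level $-2$. For $F_4$ and $E_7$ only one simple root may be deleted. For $E_6$ we have $S\subset\{\alpha_1,\alpha_6\}$, so $\fl$ is $D_5\times Z$ or $D_4\times Z^2$.

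Thus $(\g,\fl,k)$ occurs in Table 3.

\subsection{The general case}
Let $\fk$ satisfy (F), with $\z\neq0$, and let $\fl$ be the centralizer of $\z$. It is a proper Levi subalgebra, and its center is $\z$ by Theorem \ref{conf}. By Proposition \ref{descent}(1) and \S\ref{levi}, it occurs in Table 3. By \S\ref{suff}, $V$ is completely reducible over $\widehat\fl$.

Let $\fl_j$ be the simple ideals of $\fl$, with levels $\ell_j$, and let $\fk^j$ be the projections of $\fk$ to them. Each $\fk^j$ is semisimple. By Proposition \ref{descent}(2) and Theorem \ref{mainss}, either $\fk^j=\fl_j$ or $(\fl_j,\fk^j,\ell_j)$ occurs in Table 2. Comparing the levels in the two tables, we see that the second case arises only for $sl(p)\supset sp(p)$ at level $-1$, for symplectic products at level $-1/2$, and for $D_5\supset B_4$ at level $-3$ inside $E_6$. Therefore $\fk'=\z\oplus\bigoplus_j\fk^j$ occurs in Table 3. It remains to show that $\fk=\fk'$.

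The algebra $[\fk,\fk]$ projects onto every simple ideal of $\fk'$. So each of these ideals is the isomorphic image of exactly one simple ideal of $\fk$. If $\fk\ne\fk'$, some simple ideal of $\fk$ projects isomorphically onto two simple ideals $\fs_1,\fs_2$ of $\fk'$. By \S\ref{suff}, $\Vt(\fk')$ is a tensor product of simple affine vertex algebras of nonzero levels. Its subspace of conformal weight $2$ thus has $\fs_1\otimes\fs_2$ as a direct summand. The component of $\omega_\fk$ in this summand is a nonzero multiple of the Casimir tensor, while that of $\omega_{\fk'}$ is zero. This contradicts the equalities $\omega_\fk=\omega_\g=\omega_{\fk'}$ of Theorem \ref{conf}, and Theorem \ref{mainred} is proved. \qed

\begin{proof}[Proof of Theorem \ref{main}]
Finite decomposition implies (F). By Theorems \ref{mainss} and \ref{mainred}, (F) implies that the triple occurs in Table 2 or Table 3, and this in turn implies that each $V^{(\zeta)}$ is a finite direct sum of irreducible modules. So all these conditions are equivalent. Conformality is Theorem \ref{conf}. Finally, $\Vt(\fk)$ is a highest weight submodule of a completely reducible module, so it is irreducible, and hence simple as a vertex algebra.
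\end{proof}

\begin{thebibliography}{AKMPP5}
\bibitem[AKMPP1]{AKMPP1} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se, \emph{Finite vs infinite decompositions in conformal embeddings}, Comm. Math. Phys. 348 (2016); arXiv:1509.06512.
\bibitem[AKMPP2]{AKMPP2} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se, \emph{Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: structural results}, J. Algebra 500 (2018), 117--152.
\bibitem[AKMPP3]{AKMPP3} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se, \emph{On the classification of non-equal rank affine conformal embeddings and applications}, Selecta Math. 24 (2018); arXiv:1702.06089.
\bibitem[AKMPP4]{AKMPP4} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se, \emph{Kostant's pair of Lie type and conformal embeddings}, arXiv:1802.02929.
\bibitem[AKMPP5]{AKMPP5} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se, \emph{An application of collapsing levels to the representation theory of affine vertex algebras}, Int. Math. Res. Not. 2020, no. 13, 4103--4143.
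\bibitem[AP]{AP} D. Adamovi\'c, O. Per\v se, \emph{Some general results on conformal embeddings of affine vertex operator algebras}, Algebr. Represent. Theory 16 (2013); arXiv:1101.4484.
\bibitem[Ar]{Ar} T. Arakawa, \emph{Representation theory of superconformal algebras and the Kac--Roan--Wakimoto conjecture}, Duke Math. J. 130 (2005); arXiv:math-ph/0405015.
\bibitem[AEM]{AEM} T. Arakawa, J. van Ekeren, A. Moreau, \emph{Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras}, Forum Math. Sigma 12 (2024).
\bibitem[AM1]{AM1} T. Arakawa, A. Moreau, \emph{Joseph ideals and lisse minimal $W$-algebras}, J. Inst. Math. Jussieu 17 (2018).
\bibitem[AM2]{AM2} T. Arakawa, A. Moreau, \emph{Sheets and associated varieties of affine vertex algebras}, Adv. Math. 320 (2017).
\bibitem[AGO]{AGO} R. C. Arcuri, J. F. Gomes, D. I. Olive, \emph{Conformal subalgebras and symmetric spaces}, Nuclear Phys. B 285 (1987).
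\bibitem[BK]{BK} R. Brylinski, B. Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994), 269--298.
\bibitem[CG]{CG} T. Creutzig, D. Gaiotto, \emph{Vertex algebras for S-duality}, Comm. Math. Phys. 379 (2020); arXiv:1708.00875.
\bibitem[DM]{DM} C. Dong, G. Mason, \emph{On quantum Galois theory}, Duke Math. J. 86 (1997), 305--321.
\bibitem[FJLS]{FJLS} B. Fu, D. Juteau, P. Levy, E. Sommers, \emph{Local geometry of special pieces of nilpotent orbits}, arXiv:2308.07398.
\bibitem[Ga]{Ga} D. Gaiotto, \emph{Twisted compactifications of 3d $N=4$ theories and conformal blocks}, J. High Energy Phys. (2019).
\bibitem[GK]{GK} M. Gorelik, V. G. Kac, \emph{On simplicity of vacuum modules}, Adv. Math. 211 (2007).
\bibitem[J]{J} J. C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. 226 (1977).
\bibitem[KK]{KK} V. G. Kac, D. A. Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979), 97--108.
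\bibitem[KRW]{KRW} V. G. Kac, S.-S. Roan, M. Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307--342.
\bibitem[KW1]{KW1} V. G. Kac, M. Wakimoto, \emph{Modular and conformal invariance constraints in representation theory of affine algebras}, Adv. Math. 70 (1988).
\bibitem[KW2]{KW2} V. G. Kac, M. Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994.
\bibitem[KW3]{KW3} V. G. Kac, M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.
\bibitem[LL]{LL} J. Lepowsky, H. Li, \emph{Introduction to vertex operator algebras and their representations}, Progr. Math. 227, Birkh\"auser, 2004.
\bibitem[Pa]{Pa} D. I. Panyushev, \emph{Projections of nilpotent orbits in a simple Lie algebra and shared orbits}, arXiv:2410.09876.
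\bibitem[SW]{SW} A. N. Schellekens, N. P. Warner, \emph{Conformal subalgebras of Kac--Moody algebras}, Phys. Rev. D 34 (1986).
\end{thebibliography}
\end{document}
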